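\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

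\title{Selmer groups of quadratic twists\\ and divisibility of class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For an elliptic curve over $\QQ$ with a rational point of odd prime order $p$, ideal classes of order $p$ in imaginary quadratic fields force the $p$-Selmer groups of the corresponding twists to be nonzero. We prove a converse for Hecke eigenforms of half-integral weight. Unless the eigenvalues are those of the Hurwitz class numbers, coefficients that are nonzero modulo $p$ occur at fields with an ideal class of any prescribed order. There are two applications. One produces quadratic twists with trivial $p$-Selmer group by such fields. The other concerns a question of Mazur and Rubin, and shows that the $p$-Selmer ranks of the twists of a curve detect rational $p$-torsion up to isogeny, for curves that are semistable at $p$.

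\smallskip\noindent
\textbf{Selmer groups $\cdot$ class numbers $\cdot$ modular forms of half-integral weight}\\
\textbf{MSC Primary: 11G05 $\cdot$ MSC Secondary: 11F33, 11F37, 11R29}
\end{abstract}

\noindent
Quadratic twists attach two finite groups to an imaginary quadratic field $K$: the class group of $K$, of order $h_K$, and the Selmer group $\Sel_p(E^K)$ over $\QQ$ of the twist of a fixed elliptic curve $E/\QQ$. Throughout, $p$ is an odd prime and $\omega$ is the cyclotomic character modulo $p$. If $E[p]^{\mathrm{ss}} \cong 1 \oplus \omega$, that is, if $E$ is isogenous to a curve with a rational point of order $p$, then the descents of Mazur~\cite{Ma79} and Frey~\cite{Fr} show under local conditions that
\begin{equation*}
  \Sel_p(E^K) \ne 0 \quad\Longleftrightarrow\quad p \mid h_K .
\end{equation*}
In all other cases one expects the two groups to be unrelated. In this work, we prove that in those cases no divisibility of $h_K$ forces $\Sel_p(E^K)$ to be nonzero (Theorem~\ref{thm:C}).

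Each of the two groups has been studied separately. Nagell~\cite{Na} found ideal classes of order $n$ in fields of the form $\QQ(\sqrt{t^2-y^n})$, and Ono and Skinner~\cite{OS} and Bruinier~\cite{Br} found infinitely many twists with trivial $p$-Selmer group. Both constructions yield sparse sets of fields, so counting does not show that they meet. The closest earlier result is due to Balog and Ono~\cite{BO}. For certain curves, they combined the circle method with congruences modulo $2$ to obtain fields with divisible class number and $L(E^K,1) \ne 0$. Their method does not control the $L$-value modulo an odd prime. Beckwith~\cite{Be} used divisible class numbers to produce nonzero Selmer groups in Frey's setting.

Our first result is about modular forms. A Hecke eigenform $g$ of half-integral weight has a semisimple Galois representation $\rho_g$ modulo $p$, which we normalize to have determinant $\omega$ (see Section~\ref{sec:prelim}). The eigenvalues of the Hurwitz class numbers correspond to $1 \oplus \omega$. Given a finite set $\Sigma$ of primes, we write $D \sim_\Sigma D_0$ if $D/D_0 \in (\ZZ_v^\times)^2$ for all $v \in \Sigma$. We write $K \sim_\Sigma K_0$ if $K \otimes \QQ_v \cong K_0 \otimes \QQ_v$ for all $v \in \Sigma$.

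\begin{maintheorem}\label{thm:A}
Let $k \ge 1$, and let $g = \sum a(D) q^D \in \mathrm{S}_{k+\frac12}(\Gamma_0(4M),\chi)$ be a $p$-integral Hecke eigenform with $\rho_g \not\cong 1 \oplus \omega$. Let $n \ge 1$, let $\Sigma$ be a finite set of primes containing those that divide $2Mnp$, and suppose that $a(D_0) \not\equiv 0$. If $\rho_g$ is reducible, assume that $\QQ(\sqrt{-D_0})$ is ramified at a prime outside $\Sigma$. Then there are infinitely many fields $\QQ(\sqrt{-D})$ with an ideal class of order $n$ such that
\begin{equation*}
  D \sim_\Sigma D_0 \quad\text{and}\quad a(D) \not\equiv 0 .
\end{equation*}
\end{maintheorem}

The integer $n$ may be divisible by $p$. Waldspurger's formula turns Theorem~\ref{thm:A} into a statement on $\cL(E) := L(E,1)/\Omega_E$, where $\Omega_E$ is the real N\'eron period. From now on $K$ and $K_0$ denote imaginary quadratic fields.

\begin{maintheorem}\label{thm:B}
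Let $E/\QQ$ be an elliptic curve with $E[p]$ irreducible, and suppose that $L(E^{K_0},1) \ne 0$. For every $n \ge 1$ and every finite set $\Sigma$ of primes, there are infinitely many $K \sim_\Sigma K_0$ with an ideal class of order $n$ such that
\begin{equation*}
  \ord_p \cL(E^K) \le \ord_p \cL(E^{K_0}) .
\end{equation*}
If $E$ has no complex multiplication and $p$ lies outside a finite set that depends only on $E$ and $K_0$, then these $K$ can be chosen with $\Sel_p(E^K) = 0$.
\end{maintheorem}

Together with the Birch and Swinnerton-Dyer formula in rank zero, Theorem~\ref{thm:A} gives the converse to the theorem of Mazur and Frey at every odd prime.

\begin{maintheorem}\label{thm:C}
Let $E/\QQ$ be an elliptic curve of conductor $N_E$ with $E[p]^{\mathrm{ss}} \not\cong 1 \oplus \omega$. Let $n \ge 1$, let $\Sigma$ be a finite set of primes containing those that divide $2N_E np$, and suppose that $\Sel_p(E^{K_0}) = 0$. If $E[p]$ is reducible, assume that $K_0$ is ramified at a prime outside $\Sigma$. Then there are infinitely many $K \sim_\Sigma K_0$ with an ideal class of order $n$ and $\Sel_p(E^K) = 0$.
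\end{maintheorem}

Mazur and Rubin~\cite[Question~1.1]{MR} asked how much information about $E$ is contained in the $p$-Selmer ranks of its quadratic twists. They call two curves \emph{$p$-Selmer companions} if these ranks agree for every twist, and they found no companions with different Galois action on the $p$-torsion. Yu~\cite{Yu} treated $p=2$, and Chiu~\cite{Ch} treated curves that are companions for almost all $p$ at once. The next theorem recovers Galois-theoretic information from a single odd prime.

\begin{maintheorem}\label{thm:D}
Let $E_1/\QQ$ be an elliptic curve with $E_1[p]^{\mathrm{ss}} \cong 1 \oplus \omega$ and with good or multiplicative reduction at $p$. If $E_2/\QQ$ is a $p$-Selmer companion of $E_1$, then $E_2[p]^{\mathrm{ss}} \cong E_1[p]^{\mathrm{ss}}$.
\end{maintheorem}

\begin{mainremark}
(1) Theorems~\ref{thm:A} and~\ref{thm:B} rest on published results only. Theorems~\ref{thm:C} and~\ref{thm:D} also use Theorem~\ref{thm:bsd}, which is taken from the recent preprint~\cite{OA}. In Theorem~\ref{thm:C} one can use~\cite{BCS} instead if $p>3$ is a good ordinary prime for $E^{K_0}$ and the representation on $E[p]$ is surjective.

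(2) Some initial twist $K_0$ is needed in Theorem~\ref{thm:C}, since the root number can force all Selmer groups in a local family to be nonzero. Lemma~\ref{la:frey} shows that the case $1 \oplus \omega$ must be excluded.

(3) Theorem~\ref{thm:D} is only a partial answer to the question of Mazur and Rubin. Its hypothesis implies $p \in \{3,5,7\}$. It does not determine the extension class of $E_2[p]$, and it says nothing about two curves with irreducible $p$-torsion.
\end{mainremark}

To prove Theorem~\ref{thm:A}, we multiply dissections of $g$ by theta series and study the product at primes chosen by Chebotarev's theorem. For earlier uses of this device, see~\cite{OS,BGS,BRR}. The coefficient of the product at a high power of a prime is a sum over fields of Nagell's type. However, such coefficients only see high powers of Frobenius elements, and so they miss most of the Hecke algebra modulo $p$. We overcome this in two steps. A good-dihedral prime in the sense of Khare and Wintenberger~\cite{KW} makes all residual images large, so that high powers still yield idempotents. Local conditions at further auxiliary primes then supply the Hecke operators that were lost.

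Section~\ref{sec:prelim} collects the tools that we need. We construct the product in Section~\ref{sec:product} and prove Theorem~\ref{thm:A} in Section~\ref{sec:powers}. Section~\ref{sec:applications} contains the applications to elliptic curves.

\section{Preliminaries}\label{sec:prelim}

Fix embeddings of $\overline{\QQ}$ into $\mathbb{C}$ and $\overline{\QQ}_p$. A modular form $f = \sum c(f;N) q^N$ is \emph{$p$-integral} if its coefficients lie in $\overline{\QQ} \cap \overline{\ZZ}_p$. Congruences without a modulus refer to the maximal ideal of $\overline{\ZZ}_p$. We set $\mathrm{U}_r f = \sum c(f;rN) q^N$ and $\mathrm{V}_r f = \sum c(f;N) q^{rN}$. In half-integral weight, the slash operator includes the theta multiplier.

\subsection{Modular forms of half-integral weight}

Let $g$ be as in Theorem~\ref{thm:A}. Set $\epsilon = \chi \leg{-4}{\cdot}^{k+1}$ and $\kappa_r = \epsilon(r) r^{k-1}$. Being a Hecke eigenform means that for all primes $r \nmid 2M$,
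\begin{equation}\label{eq:hecke}
  a(r^2 D) + \kappa_r \leg{-D}{r} a(D) + \kappa_r^2\, r\, a(D/r^2) = \lambda_r\, a(D) .
\end{equation}
By the Shimura correspondence~\cite{Sh} and Deligne's theorem, there is a semisimple representation $\rho_g \colon G_\QQ \to \mathrm{GL}_2(\overline{\FF}_p)$, unramified outside $2Mp$, with $\det \rho_g = \omega$ and $\tr \rho_g(\Frob_r) \equiv \lambda_r/\kappa_r$.

For a form $f$ of half-integral weight on $\Gamma_0(4M)$ with character $\chi$, let $f_{b,m}$ be the part of its expansion with exponents $b \bmod m$. Writing $f_{b,m}$ in terms of the $f(\tau + j/m)$, one finds
\begin{equation}\label{eq:dissection}
  f_{b,m} \big| \gamma = \chi(d)\, f_{a^2 b,\,m}
  \quad\text{for } \gamma = \left(\begin{smallmatrix} a & * \\ * & d \end{smallmatrix}\right) \in \Gamma_0(4Mm^2) .
\end{equation}
This is the transformation behind congruences on square classes, see~\cite{Ra13} and~\cite[Lemma~3.1]{BRR}.

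For a prime $r \nmid 2Mp$, we define $\mathrm{B}_r g := (1 - \lambda_r/\kappa_r)\, g + \kappa_r^{-1} \mathrm{U}_r^2 g$. It is a $p$-integral cusp form of level $4Mr$ and character $\chi$, with the same eigenvalues as $g$ away from $r$. Set $\mu_r := \lambda_r - \kappa_r(1+r)$. From~\eqref{eq:hecke} we obtain
\begin{align}
  c(\mathrm{B}_r g; D) &= \big(1 - \leg{-D}{r}\big)\, a(D) - \kappa_r\, r\, a(D/r^2), \label{eq:B1}\\
  c(\mathrm{B}_r g; r^2 D) &= \mu_r\, a(D) + \kappa_r\, c(\mathrm{B}_r g; D). \label{eq:B2}
\end{align}

The following lemma is a variant of results in~\cite{Br}.

\begin{lemma}\label{la:newprime}
In the setting of Theorem~\ref{thm:A}, suppose that $\rho_g$ is irreducible. Then there is $D \sim_\Sigma D_0$ with $a(D) \not\equiv 0$ such that $\QQ(\sqrt{-D})$ is ramified at a prime outside $\Sigma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dissection}, after multiplying $M$ by primes in $\Sigma$, we may assume that $g$ is supported on $D \sim_\Sigma D_0$. If the lemma fails, then $g$ modulo $p$ is supported on $D_0 \QQ^{\times 2}$. Since $\rho_g$ is irreducible, the commutator subgroup of its image contains an element of trace different from $2$. Hence there is a prime $r \equiv 1 \pmod{4MpD_0}$ with $\mu_r \not\equiv 0$. By~\eqref{eq:B1}, $\mathrm{B}_r g$ is congruent to a series in $q^{r^2}$.

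We use Mazur's lemma~\cite[II, Lemma~5.9]{Ma77} in its usual form. For $r \nmid Lp$, a form modulo $p$ of integral weight on $\Gamma_1(L) \cap \Gamma_0(r)$ that is a series in $q^r$ equals $\mathrm{V}_r f$ with $f$ on $\Gamma_1(L)$, and a form on $\Gamma_1(L)$ that is a series in $q^r$ is constant. We apply this to $(\mathrm{B}_r g)^2$, after removing $p$ from the level at the cost of raising the weight. It gives $\mathrm{B}_r g \equiv 0$, which contradicts~\eqref{eq:B2} for $D = D_0$.
\end{proof}

\subsection{Hecke algebras}

Let $L$ be a multiple of $4Mp$. Let $\cS(L)$ be the space of reductions of $p$-integral forms in $\mathrm{S}_{k+1}(\Gamma_0(L),\epsilon)$. Let $\TT(L)$ be the $\overline{\FF}_p$-algebra generated by the Hecke operators $T_r$ on it, for primes $r \nmid L$. Each maximal ideal $\fm$ of $\TT(L)$ has a semisimple representation $\rho_\fm$ of determinant $d := \epsilon\omega^k$. The traces of the representations of the newforms assemble to a continuous function $T \colon G_\QQ \to \TT(L)$ with
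\begin{equation}\label{eq:pseudo}
  T(\Frob_r) = T_r, \qquad
  T(\sigma x) + d(x)\, T(\sigma x^{-1}) = T(\sigma)\, T(x) .
\end{equation}
If $x$ has pro-order prime to $p$, then $T(x)$ acts on the local factor at $\fm$ by the scalar $\tr \rho_\fm(x)$.

Let $\cG \subset G_\QQ$ be the subgroup that fixes all solvable extensions of $\QQ$. By Dickson's classification, the projective image of $\cG$ under a representation $G_\QQ \to \mathrm{GL}_2(\overline{\FF}_p)$ is trivial or non-abelian simple. We call two representations \emph{linked} if their projectivizations have the same kernel in $\cG$. Given $\rho$, let $\one_\rho \in \TT(L)$ be the sum of the idempotents of those $\fm$ for which $\rho_\fm$ is linked to $\rho$. These idempotents are compatible with increasing $L$, and they commute with the operators $\mathrm{U}_r$ and $\mathrm{V}_r$.

\begin{lemma}\label{la:linked}
Suppose that $\rho(\cG)$ is conjugate to $\SL_2(\FF_Q)$, where $Q > 9$ is a power of $p$.
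\begin{enumerate}
\item[(i)] If $\rho'$ is linked to $\rho$, then their projectivizations are conjugate after an automorphism of $\FF_Q$. In particular, this automorphism carries $(\tr\rho)^2/\det\rho$ to $(\tr\rho')^2/\det\rho'$.
\item[(ii)] Let $\ell$ be an odd prime dividing $Q^2-1$, and suppose that $\rho_g$ is not linked to $\rho$. There is $x \in \cG$ with $\rho_g(x) = 1$ such that, for all $e$ prime to $\ell$,
\begin{equation*}
  \sum_{j=0}^{\ell-1} T(x^{je}) = 2\ell\,(1 - \one_\rho) \quad\text{in } \TT(L).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
The projectivization of $\rho$ is determined by the conjugation action of $G_\QQ$ on the quotient $\mathrm{PSL}_2(\FF_Q)$ of $\cG$. Every automorphism of this group is the composite of conjugation by an element of $\mathrm{PGL}_2(\FF_Q)$ and a field automorphism. This gives~(i).

The group $\cG$ surjects onto the product of any finitely many distinct non-abelian simple quotients. So there is $x \in \cG$ whose projective image has order $\ell$ under $\rho$, and is trivial under $\rho_g$ and under all $\rho_\fm$ that are not linked to $\rho$. Replace $x$ by its pro-$\ell$ part. Then $\rho_g(x) = 1$. Further, $\rho_\fm(x)$ has order $\ell$ and determinant $1$ if $\rho_\fm$ is linked to $\rho$, and it is trivial otherwise. This gives~(ii).
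\end{proof}

\subsection{Theorems on elliptic curves}

We end this section with three results that are needed only in Section~\ref{sec:applications}. In the first, the existence of $g$ is~\cite{Wa80,Wa91}, the condition on its support is arranged by~\eqref{eq:dissection}, and the formula is~\cite[Corollaire~2]{Wa81}. We have used that $\Omega_{E^K}\sqrt{D}$ is constant on a local family up to powers of $2$.

\begin{theorem}[Waldspurger]\label{thm:waldspurger}
Let $E/\QQ$ be an elliptic curve, and let $\Sigma$ be a finite set containing the primes that divide $2N_E p$. Let $K_0 = \QQ(\sqrt{-D_0})$ with $D_0$ squarefree, and assume that $L(E^{K_0},1) \ne 0$. There is $g = \sum a(D) q^D \in \mathrm{S}_{\frac32}(\Gamma_0(4M),\chi)$ with coefficients in a number field, where $M$ has the same prime divisors as $\prod_{v \in \Sigma} v$, with the following properties. It is supported on $D \sim_\Sigma D_0$, we have $a(D_0) = 1$, and $\lambda_r = \chi(r) a_r(E)$ for $r \notin \Sigma$. For squarefree $D \sim_\Sigma D_0$ and $K = \QQ(\sqrt{-D})$,
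\begin{equation*}
  2 \ord_p a(D) = \ord_p \cL(E^K) - \ord_p \cL(E^{K_0}) .
\end{equation*}
\end{theorem}

For this form $\epsilon = \chi$, and hence $\rho_g \cong E[p]^{\mathrm{ss}}$.

\begin{theorem}[\cite{OA}]\label{thm:bsd}
If $E/\QQ$ is an elliptic curve with finite $p^\infty$-Selmer group, then $E(\QQ)$ and $\Sha(E)$ are finite, and $\cL(E) = \#\Sha(E) \prod_v c_v(E) / \#E(\QQ)^2$.
\end{theorem}

The last result combines Ramakrishna's auxiliary primes~\cite{Ram} with the level raising of Diamond and Taylor~\cite{DT}; see~\cite{Kh}.

\begin{theorem}\label{thm:ramakrishna}
Let $p \ge 5$, and let $E/\QQ$ be a semistable elliptic curve with squarefree minimal discriminant and surjective representation on $E[p]$. There is a squarefree multiple $N$ of $N_E$ such that exactly one newform in $\mathrm{S}_2(\Gamma_0(N))$ has residual representation $E[p]$.
\end{theorem}

\section{Products with theta series}\label{sec:product}

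In this section and the next we keep the assumptions of Theorem~\ref{thm:A}. By Lemma~\ref{la:newprime}, we may assume that $K_0 = \QQ(\sqrt{-D_0})$ is ramified at a prime $q_0 \notin \Sigma$. We call $\sigma \in G_\QQ$ \emph{admissible} if
\begin{equation*}
  \omega(\sigma) \ne -1 \quad\text{and}\quad \tr\rho_g(\sigma) \ne 1 + \omega(\sigma).
\end{equation*}
A prime $r \notin \Sigma$ is admissible if $\Frob_r$ is, that is, if $(1+r)\mu_r \not\equiv 0$.

\begin{lemma}\label{la:seed}
There are distinct admissible primes $r', r''$ and nonzero integers $t_0, u$ with
\begin{equation*}
  t_0^2 + u^2 D_0 = N_0 := (r' r'')^2
\end{equation*}
such that $u$ is even and prime to $q_0 r' r''$, and $w_0 := (t_0 + u\sqrt{-D_0})/(t_0 - u\sqrt{-D_0})$ is not a root of unity.
\end{lemma}

\begin{proof}
Suppose that no element is admissible. Then $\rho_g$ is unipotent on $\ker\omega$, and hence trivial there by semisimplicity. So $\rho_g \cong \omega^i \oplus \omega^{1-i}$. For $p = 3$ this is $1 \oplus \omega$. For $p \ge 5$ we reach the same conclusion by evaluating at an element on which $\omega$ is a primitive root. This case is excluded, so admissible elements exist.

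Inertia at $q_0$ acts trivially under $\rho_g$ and $\omega$, and nontrivially on $K_0$. Hence there is an admissible $\sigma' \in G_{K_0}$. Let $H \subset H'$ be the ring class fields of $\ZZ[\sqrt{-D_0}]$ and $\ZZ[q_0\sqrt{-D_0}]$. The extension $H'/H$ has degree $q_0$ and is totally ramified above $q_0$. Multiplying $\sigma'$ by an inertia element, we obtain an admissible $\sigma''$ that agrees with $\sigma'$ on $H$ but not on $H'$.

By Chebotarev's theorem, choose primes $\mathfrak{r}', \mathfrak{r}''$ of $K_0$ of degree one with these Frobenius elements on $H'$, lying over distinct admissible primes $r', r'' \nmid D_0$. Then $\mathfrak{r}' \overline{\mathfrak{r}''}$ has a generator $\gamma = x_1 + x_2\sqrt{-D_0}$ with $x_1, x_2 \in \ZZ$ and $q_0 \nmid x_2$. Since $x_1^2 + D_0 x_2^2 = r'r''$, the product $x_1x_2$ is prime to $q_0r'r''$. Define $t_0$ and $u$ by $\gamma^2 = t_0 + u\sqrt{-D_0}$. Then $w_0$ has valuation $2$ at $\mathfrak{r}'$, so it is not a root of unity, and in particular $t_0 \ne 0$.
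\end{proof}

We now choose congruence conditions that single out the pair $(t_0,D_0)$. Set $\xi(t,N) := 4t^2/N - 2$. If $N = t^2 + u^2D$ and $\alpha = t + u\sqrt{-D}$, then $\xi(t,N) = w + w^{-1}$ for $w = \alpha/\overline{\alpha}$. Write $\xi_0 := \xi(t_0,N_0)$. Let $C_j$ be the polynomial with $C_j(z + z^{-1}) = z^j + z^{-j}$.

For each prime $v \mid n$, we have $C_6(\xi_0) \notin C_{v^b}(\ZZ_v)$ if $b$ is large. Otherwise $w_0^6$ would be an infinitely $v$-divisible unit in the compositum of the quadratic extensions of $\QQ_v$, and so a root of unity. Fix $b \ge 1$ that works for all $v \mid n$, and set
\begin{equation*}
  e := 2n^b .
\end{equation*}
Let $A > N_0$ be a power of $\prod_{v \in \Sigma} v$. The sets $C_{v^b}(\ZZ_v)$ are compact, and $2 - \xi(t,N) = 4u^2D/N$. So we can take $A$ large enough for the following to hold. Whenever $N = t^2 + u^2D$ is a square prime to $A$ and $\xi(t,N) \equiv \xi_0 \pmod{A}$, we have
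\begin{equation}\label{eq:A}
  D \sim_\Sigma D_0 \quad\text{and}\quad C_6(\xi(t,N)) \notin C_{v^b}(\ZZ_v) \ \text{ for all } v \mid n .
\end{equation}

Set $L_0 := 4Mu^2A^2$, which is prime to $q_0$. Fix a prime $\ell \nmid L_0q_0$ that exceeds $11$ and the absolute constant in the proof of Lemma~\ref{la:algebra}. Since $K_0$ is ramified at $q_0$, there is a prime $s$ with
\begin{equation}\label{eq:s}
  s \equiv 1 \pmod{L_0}, \qquad s \equiv -1 \pmod{\ell}, \qquad s \text{ inert in } K_0 .
\end{equation}
We take $s$ so large that $w_0^{2\ell} \not\equiv 1 \pmod{s}$. Choose $\zeta \in \FF_{s^2}^\times$ of order $\ell$, and set $\xi_1 := w_0\zeta + (w_0\zeta)^{-1} \in \FF_s$. Then $\xi_0$ and $\xi_1$ are distinct and different from $\pm 2$ in $\FF_s$. Define $\Phi(t,N) := 0$ if $\gcd(N,As) > 1$, and otherwise
\begin{equation*}
  \Phi(t,N) := \delta_{\xi(t,N) \equiv \xi_0 \,(A)} \cdot \big( \delta_{\xi(t,N) \equiv \xi_0 \,(s)} - \delta_{\xi(t,N) \equiv \xi_1 \,(s)} \big).
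\end{equation*}
For a form $f$ of half-integral weight, set
\begin{equation}\label{eq:P}
  \mathrm{P}(f) := \sum_{N \ge 1} \Big( \sum_{t^2 + u^2D = N} \Phi(t,N)\, c(f;D) \Big) q^N .
\end{equation}
This is a linear combination of products of dissections modulo $As$ of $f(u^2\tau)$ and of $\theta = \sum_t q^{t^2}$. The weight $\Phi$ depends only on $t^2/N$. Therefore~\eqref{eq:dissection} shows, with $L := L_0s^2$ and $R \ge 1$, that
\begin{equation*}
  \mathrm{P} \colon \mathrm{S}_{k+\frac12}(\Gamma_0(4MR),\chi) \longrightarrow \mathrm{S}_{k+1}(\Gamma_0(LR),\epsilon).
\end{equation*}
Since $A > N_0$ and $u$ is even, we have
\begin{equation}\label{eq:first}
  c(\mathrm{P}(g); N_0) = 2a(D_0) \quad\text{and}\quad c(\mathrm{P}(f);1) = 0 \ \text{ for every cusp form } f .
\end{equation}

The next lemma is Nagell's argument.

\begin{lemma}\label{la:nagell}
Let $y \nmid L$ be a prime, and suppose that $t^2 + u^2D = y^e$ with $D>0$, $y \nmid t$, and $\Phi(t,y^e) \ne 0$. Then $D \sim_\Sigma D_0$, and $\QQ(\sqrt{-D})$ has an ideal class of order $n$.
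\end{lemma}

\begin{proof}
The first claim is part of~\eqref{eq:A}. Since $y \nmid 2t$, the element $\alpha = t + u\sqrt{-D}$ generates $\mathfrak{y}^e$ for a split prime $\mathfrak{y}$ above $y$. Let $h$ be the order of the class of $\mathfrak{y}$, and let $\beta$ generate $\mathfrak{y}^h$. All units are twelfth roots of unity, so $(\alpha/\overline{\alpha})^6 = (\beta/\overline{\beta})^{6e/h}$. For $v \mid n$ the trace of any power of $\beta/\overline{\beta}$ lies in $\ZZ_v$. Hence~\eqref{eq:A} gives $v^b \nmid e/h$, and so $\ord_v h \ge b \ord_v n - (b-1) \ge \ord_v n$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $\fm \subset \TT(L)$ be a maximal ideal at which the reduction of $\mathrm{P}(g)$ has a nonzero component. Then $\rho_\fm(\cG)$ is conjugate to $\SL_2(\FF_Q)$ for a power $Q$ of $p$ with $\ell \mid Q^2 - 1$, and $\rho_g$ is not linked to $\rho_\fm$.
\end{proposition}

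\begin{proof}
We first determine the representation of $\Gamma(L_0)$ that $\mathrm{P}(g)(\tau/s)$ generates. Let $f$ be a form of half-integral weight on $\Gamma_1(L_0)$, and let $a \in \FF_s^\times$. Let $\varrho_a$ be the Weil representation of $\SL_2(\FF_s)$ on $\mathbb{C}[\FF_s]$ attached to $ax^2$. Both $f(s\tau)$ and the basis vector $\mathfrak{e}_0$ transform under $\Gamma' := \Gamma(L_0) \cap \Gamma_0(s)$ by the Legendre symbol modulo $s$. Hence
\begin{equation*}
  \sum_{\gamma \in \Gamma' \backslash \Gamma(L_0)} \big( f(s\tau) \big| \gamma \big)\, \varrho_a(\gamma)^{-1} \mathfrak{e}_0
\end{equation*}
is a modular form of type $\varrho_a$ for $\Gamma(L_0)$. Because $s \equiv 1 \pmod{L_0}$, the nontrivial cosets give a fixed nonzero multiple of the forms $f((\tau+j)/s)$. Summing over $j$ shows that the component at any $x \ne 0$ is $f_{ax^2,s}(\tau/s)$, up to a nonzero factor that does not depend on $x$.

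We apply this to the dissections modulo $A$ of $\theta$ with $a = 1$, and to those of $g(u^2\tau)$ with $a = -\eta$, where $\eta$ is a non-square in $\FF_s$. The product $\varrho_1 \otimes \varrho_{-\eta}$ is the Weil representation of the norm form on $\FF_{s^2} = \{z = t + x\sqrt{\eta}\}$. The factor of $\Phi$ at $s$ corresponds to the function
\begin{equation*}
  \varphi(z) = \delta_{z/\overline{z} \,\in\, \{w_0^{\pm1}\}} - \delta_{z/\overline{z} \,\in\, \{(w_0\zeta)^{\pm1}\}}, \qquad \varphi(0) = 0 .
\end{equation*}
It vanishes if $tx = 0$. Thus $\mathrm{P}(g)(\tau/s)$ is the pairing of $\varphi$ with a modular form of type $\varrho_1 \otimes \varrho_{-\eta}$. We have $\sum_{j \bmod \ell} \varphi(\zeta^j z) = 0$, so $\varphi$ involves only characters $\psi$ of the norm-one group whose order is divisible by $\ell$. The $\psi$-isotypic part of the Weil representation is the irreducible cuspidal representation of $\SL_2(\FF_s)$ with parameter $\psi$.

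It follows that every newform that occurs in $\mathrm{P}(g)$ is, at $s$, a twist of a supercuspidal representation of depth zero with such a parameter. By local-global compatibility~\cite{Ca}, the projective image of inertia at $s$ is cyclic of the same order as $\psi$, and that of the decomposition group is dihedral of twice this order. Since $p \nmid 2(s+1)$, the same holds for $\rho_\fm$.

We conclude as in~\cite[Lemma~6.3]{KW}. The representation $\rho_\fm$ is irreducible, and its projective image is not $A_4$, $S_4$, or $A_5$, since $\ell > 5$. Suppose that this image is dihedral. Inertia at $s$ then lies in the rotation subgroup, so this subgroup cuts out a quadratic field that is unramified outside $L_0$. By~\eqref{eq:s}, the prime $s$ splits in that field. This is impossible, because the decomposition group at $s$ has non-abelian projective image. Dickson's classification now gives the first claim. The second follows from Lemma~\ref{la:linked}(i), since $\rho_g$ is unramified at $s$.
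\end{proof}

\section{Coefficients at perfect powers}\label{sec:powers}

Let $F \in \cS(L)$ be the reduction of $\mathrm{P}(g)$. By~\eqref{eq:first}, we have $c(T_{N_0}F;1) \ne 0$. Hence there is $\rho = \rho_\fm$ as in Proposition~\ref{prop:large} with
\begin{equation}\label{eq:start}
  c(T_{N_0} \one_\rho F; 1) \ne 0 .
\end{equation}
Our task is to remove $T_{N_0}$ from~\eqref{eq:start}, at the cost of replacing $g$ by a related form. This takes two lemmas. For $\sigma \in G_\QQ$, set
\begin{equation*}
  Z(\sigma) := \Big( \frac{T(\sigma)^2}{d(\sigma)} - \frac{(1+\omega(\sigma))^2}{\omega(\sigma)} \Big) \one_\rho \;\in\; \TT(L)\one_\rho .
\end{equation*}
We call $\sigma$ \emph{regular} if it is admissible and $Z(\sigma)$ is a unit. By Lemma~\ref{la:linked}(i), an element $Z(\sigma)$ or $Z(\sigma) - Z(\sigma')$ is a unit as soon as it is nonzero modulo $\fm$.

\begin{lemma}\label{la:algebra}
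The subalgebra $\cA \subseteq \TT(L)\one_\rho$ generated by the $Z(\sigma)^{-1}$ for regular $\sigma$ contains $T_{N_0}\one_\rho$.
\end{lemma}

\begin{proof}
We have $T_{r^2} = T_r^2 - d(\Frob_r)$, and $r', r''$ are admissible. So it suffices to prove that $Z(\sigma) \in \cA$ for every admissible $\sigma$. As $\cA$ has finite dimension, it contains the inverse of every unit of $\TT(L)\one_\rho$ that lies in it. This settles the regular case.

Let $\cG' := \cG \cap \ker\rho_g$. Since $\rho_g$ is not linked to $\rho$, we have $\rho(\cG') = \rho(\cG) \cong \SL_2(\FF_Q)$. For $x \in \cG'$, all $\sigma x^j$ are admissible. Set $\Delta_j := Z(\sigma x^{j+1}) - Z(\sigma x^j)$. The recursion~\eqref{eq:pseudo} for $T(\sigma x^j)$ implies $\Delta_{j+1} + \Delta_{j-1} = (T(x)^2 - 2)\Delta_j$, and hence
\begin{equation*}
  \Delta_2\,(\Delta_0 + \Delta_2) = \Delta_1\,(\Delta_1 + \Delta_3).
\end{equation*}
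If $Z(\sigma x), \dots, Z(\sigma x^4)$ and $\Delta_2$ are units, it follows that $\Delta_0 \in \cA$, and so $Z(\sigma) \in \cA$.

Modulo $\fm$, these five elements are polynomials of degree at most $8$ in the entries of $\rho(x)$. None of them vanishes identically on $\SL_2$, as one sees by making $\rho(\sigma)$ triangular and $\rho(x)$ diagonal. Together they have $O(Q^2)$ zeros in $\SL_2(\FF_Q)$, with an absolute implied constant. Since $Q \ge \ell - 1$, a suitable $x$ exists once $\ell$ exceeds an absolute constant.
\end{proof}

\begin{lemma}\label{la:auxiliary}
Let $R$ be a squarefree product of primes $r \nmid L$ with regular Frobenius elements. Set $g^* := \prod_{r \mid R} \mathrm{B}_r\, g$, and let $F^* \in \cS(LR)$ be the reduction of $\mathrm{P}(g^*)$. Then there is $C \in \overline{\FF}_p^\times$ with
\begin{equation*}
  c(\one_\rho F^*;1) = C \cdot c\Big( \prod_{r \mid R} Z(\Frob_r)^{-1}\, \one_\rho F;\, 1 \Big).
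\end{equation*}
\end{lemma}

\begin{proof}
Consider the coefficient of $\mathrm{P}(\mathrm{B}_r g)$ at $r^2N$. A term in~\eqref{eq:P} with $r \nmid t$ has $\leg{-D}{r} = 1$, so it vanishes by~\eqref{eq:B1}. In the other terms $r \mid t$ and $r^2 \mid D$. Since $\Phi(rt,r^2N) = \Phi(t,N)$, Equation~\eqref{eq:B2} gives $(\mathrm{U}_r^2 - \kappa_r)\,\mathrm{P}(\mathrm{B}_r g) = \mu_r \mathrm{P}(g)$. Iterating this, we obtain
\begin{equation}\label{eq:key}
  \prod_{r \mid R} (\mathrm{U}_r^2 - \kappa_r)\, F^* = \Big( \prod_{r \mid R} \mu_r \Big) F .
\end{equation}

We claim that $\mathrm{U}_r^2 - \kappa_r$ is invertible on $\one_\rho\cS(LR)$. Otherwise there is an eigenform in this space, with maximal ideal $\fm'$, on which $\mathrm{U}_r$ has an eigenvalue $\alpha$ with $\alpha^2 = \kappa_r$. Lift its eigenvalues to characteristic zero by the Deligne--Serre lemma. Whether the lift is old or new at $r$, we find
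\begin{equation*}
  \tr\rho_{\fm'}(\Frob_r) = \alpha + \kappa_r r/\alpha = \alpha(1+r).
\end{equation*}
So $(\tr\rho_{\fm'})^2/\det\rho_{\fm'}$ takes the value $(1+r)^2/r \in \FF_p$ at $\Frob_r$. By Lemma~\ref{la:linked}(i) the same holds for $\rho$, which contradicts regularity.

On forms of level prime to $r$ we have $\mathrm{U}_r = T_r - \kappa_r r \mathrm{V}_r$ and $\mathrm{U}_r\mathrm{V}_r = 1$. A direct calculation yields
\begin{equation*}
  (\mathrm{U}_r^2 - \kappa_r)\,\big( 1 + r - r\,\mathrm{V}_r T_r \big) = T_r^2 - \kappa_r(1+r)^2 .
\end{equation*}
On $\one_\rho\cS(L)$ the right hand side equals $\kappa_r r\, Z(\Frob_r)$. Hence~\eqref{eq:key} implies
\begin{equation*}
  \one_\rho F^* = \prod_{r \mid R} \frac{\mu_r}{\kappa_r r}\,\big( 1 + r - r\,\mathrm{V}_r T_r \big) \prod_{r \mid R} Z(\Frob_r)^{-1}\, \one_\rho F .
\end{equation*}
Terms with a factor $\mathrm{V}_r$ do not contribute to the first coefficient. We obtain the lemma with $C = \prod_{r \mid R} \mu_r(1+r)/(\kappa_r r)$, which is nonzero because each $r$ is admissible.
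\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By~\eqref{eq:start} and Lemma~\ref{la:algebra}, there are regular elements $\sigma_1,\dots,\sigma_i$, with $i \ge 0$ and repetitions allowed, such that
\begin{equation*}
  c\big(Z(\sigma_1)^{-1} \cdots Z(\sigma_i)^{-1} \one_\rho F;\, 1\big) \ne 0 .
\end{equation*}
By Chebotarev's theorem we may take them to be Frobenius elements of distinct primes not dividing $L$. Let $R$ be the product of these primes. Lemma~\ref{la:auxiliary} gives $c(\one_\rho F^*;1) \ne 0$, while $c(F^*;1) = 0$ by~\eqref{eq:first}.

Note that $\ell \nmid e$. We apply Lemma~\ref{la:linked}(ii) at level $LR$. After replacing its element $x$ by a power, we have $x \in \cG$, $\rho_g(x) = 1$, and $c(T(x^e)F^*;1) \ne 0$. Choose a prime $y \nmid LR$ whose Frobenius element agrees with $x$ in a finite quotient through which $T$, $\rho_g$, $\epsilon$, and $\omega$ factor. Then $y \equiv \kappa_y \equiv 1$ and $\lambda_y \equiv 2$. Moreover $T(x^e) = T_{y^e} - T_{y^{e-2}}$, so that
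\begin{equation}\label{eq:difference}
  c(F^*;y^e) \ne c(F^*;y^{e-2}).
\end{equation}

We compare the two sums given by~\eqref{eq:P}. Write $a^*(D) := c(g^*;D)$. The terms on the left with $y \mid t$ are the pairs $(yt', y^2D')$, where $(t',D')$ is a term on the right. If $D' > 0$, then removing common powers of $y$ shows that $D' = y^{2j}D''$ with $\leg{-D''}{y} = 1$. Here we use that $t^2 + u^2D = 1$ has no solution with $D > 0$. The Hecke relation~\eqref{eq:hecke} for $g^*$ at $y$ reads
\begin{equation*}
  a^*(y^2D'') \equiv a^*(D''), \qquad a^*(y^{2j+2}D'') \equiv 2a^*(y^{2j}D'') - a^*(y^{2j-2}D'') \quad (j \ge 1).
\end{equation*}
Hence $a^*(y^2D') \equiv a^*(D')$, and these terms cancel in~\eqref{eq:difference}.

We conclude that there are $t$ and $D$ with $t^2 + u^2D = y^e$, $y \nmid t$, $\Phi(t,y^e) \ne 0$, and $a^*(D) \not\equiv 0$. By Lemma~\ref{la:nagell}, we have $D \sim_\Sigma D_0$, and $\QQ(\sqrt{-D})$ has an ideal class of order $n$. By~\eqref{eq:B1}, there is $m \mid R$ with $a(D/m^2) \not\equiv 0$, and $D/m^2$ has all the required properties. Finally, we can replace $n$ by $2^jn$ for any $j$ without changing $\Sigma$. This yields infinitely many fields.
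\end{proof}

\section{Proofs of Theorems~\ref{thm:B},~\ref{thm:C}, and~\ref{thm:D}}\label{sec:applications}

Let $g$ be a $p$-integral multiple of the form in Theorem~\ref{thm:waldspurger}. If $D \sim_\Sigma D_0$, then $D = D_1m^2$ with $D_1$ squarefree and $m$ prime to $\Sigma$. By~\eqref{eq:hecke}, $a(D) \not\equiv 0$ implies $a(D_1) \not\equiv 0$. So we may take $D$ squarefree when we apply Theorem~\ref{thm:A} to $g$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Enlarge $\Sigma$ to contain the primes that divide $2N_Enp$. The form in Theorem~\ref{thm:waldspurger} has bounded denominators, so we can scale it to be $p$-integral and nonzero modulo $p$. Theorem~\ref{thm:A} then provides infinitely many $K \sim_\Sigma K_0$ with an ideal class of order $n$ for which $\ord_p\cL(E^K)$ is minimal in this local family. This proves the first claim.

For the second, exclude the primes that divide $6N_E \operatorname{disc}(K_0)$ or the numerator of $\cL(E^{K_0})$. Exclude also those for which the representation on $E[p]$ is not surjective; by Serre's theorem they are finite in number. For all other $p$, Kato's theorem~\cite{Ka} (see~\cite[Proposition~21]{Wu}) states that $E^K(\QQ)$ is finite and that $\ord_p \#\Sha(E^K) \le \ord_p\cL(E^K) \le 0$. Hence $\Sel_p(E^K) = 0$.
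\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
At most two fields $K$ satisfy $E^K(\QQ)[p] \ne 0$, and $K_0$ is not one of them. Add primes to $\Sigma$ that are unramified in $K_0$ and separate it from these fields. The $p$-part of $\prod_v c_v(E^K)$ is the same for all $K \sim_\Sigma K_0$, since $c_v(E^K) \mid 4$ for $v \notin \Sigma$. By Theorem~\ref{thm:bsd}, we have $L(E^{K_0},1) \ne 0$. If $K \sim_\Sigma K_0$ and $L(E^K,1) \ne 0$, then the $p^\infty$-Selmer group of $E^K$ is finite by~\cite{Ka}, and Theorem~\ref{thm:bsd} gives
\begin{equation*}
  \ord_p\cL(E^K) - \ord_p\cL(E^{K_0}) = \ord_p\#\Sha(E^K) \ge 0 .
\end{equation*}
Thus the form $g$ in Theorem~\ref{thm:waldspurger} is $p$-integral. For squarefree $D \sim_\Sigma D_0$, we have $a(D) \not\equiv 0$ exactly if the twist by $\QQ(\sqrt{-D})$ has trivial $p$-Selmer group. Now apply Theorem~\ref{thm:A}.
\end{proof}

Theorem~\ref{thm:D} requires two more lemmas. We say that $K$ is \emph{suitable} for a finite set $S \ni p$ of primes if it is ramified at all primes in $S$ and, in the case $p = 3$, if $K \otimes \QQ_3 \not\cong \QQ_3(\sqrt{-3})$. The first lemma is the form of the descent in~\cite{Ma79,Fr} that we need.

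\begin{lemma}\label{la:frey}
Let $E_1$ be as in Theorem~\ref{thm:D}, and let $K$ be suitable for the set of primes that divide $N_{E_1}p$. Then $\Sel_p(E_1^K) = 0$ if and only if $p \nmid h_K$.
\end{lemma}

\begin{proof}
Let $\psi$ be the character of $K$. The module $W = E_1^K[p]$ has constituents $\psi$ and $\psi\omega$. At $p$ and at every bad prime of $E_1^K$, both are nontrivial on the decomposition group. Hence $H^1(\QQ_v,W) = 0$ at the bad primes $v \ne p$.

At $p$, the curve $E_1$ is ordinary or split multiplicative. Its formal group or Tate parametrization defines a $G_{\QQ_p}$-stable line $W^+ \cong \psi\omega$ in $W$. As $K$ is ramified at $p$, the $\psi$-part of $E_1(K \otimes \QQ_p) \otimes \ZZ_p$ comes from the formal group or from the Tate torus. So the Kummer image lies in $H^1(\QQ_p,W^+)$. Both have dimension one, so they agree. Thus $\Sel_p(E_1^K)$ consists of the classes that are unramified outside $p$ and lie in $H^1(\QQ_p,W^+)$ at $p$.

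Let $X \subseteq H^1(\QQ,\psi)$ consist of the classes that are unramified outside $p$ and trivial at $p$. Let $Y \subseteq H^1(\QQ,\psi\omega)$ consist of those that are unramified outside $p$. Class field theory gives $X \cong \operatorname{Hom}(\mathrm{Cl}_K,\FF_p)$, and Kummer theory gives $Y \cong \mathrm{Cl}_K[p]$. According to whether $\psi$ or $\psi\omega$ is a submodule of $W$, we obtain an exact sequence
\begin{equation*}
  0 \to X \to \Sel_p(E_1^K) \to Y \qquad\text{or}\qquad 0 \to Y \to \Sel_p(E_1^K) \to X .
\end{equation*}
The lemma follows in both cases.
\end{proof}

For $p \ge 5$, the next lemma follows from a theorem of Wiles~\cite{Wi} if $S$ contains neither $2$ nor a prime that is $1$ modulo $p$. We have to allow such primes.

\begin{lemma}\label{la:ramified}
For every finite set $S \ni p$ of primes, there is a suitable $K$ with $p \nmid h_K$.
\end{lemma}

\begin{proof}
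For $p = 3$, the mean of $\#\mathrm{Cl}_K[3]$ equals $2$ under any finite set of local conditions~\cite{BV}, which suffices.

Let $p \ge 5$. The curve $E \colon y^2 + xy = x^3 + a$ is semistable with minimal discriminant $-a(1+432a)$. This discriminant is squarefree for a positive proportion of the multiples $a$ of $\prod_{v \in S} v$. By Hilbert's irreducibility theorem, we can also assume that the representation on $E[p]$ is surjective. Let $N$ be as in Theorem~\ref{thm:ramakrishna}, and let $W_N$ be the Fricke involution.

For $m$ prime to $N$, the trace formula (see~\cite[Theorem~4]{Po}) expresses
\begin{equation*}
  \tr\big(W_N T_m \,\big|\, \mathrm{S}_2(\Gamma_0(N))\big) - \sigma_1(m)
\end{equation*}
as a $\ZZ[\frac16]$-linear combination of class numbers of orders in the imaginary fields $\QQ(\sqrt{t^2 - 4Nm})$ with $N \mid t$. These fields are ramified at every prime that divides $N$, so they are suitable for $S$. Oldforms do not contribute to the trace, because $N$ is squarefree. If the lemma fails, we therefore have
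\begin{equation*}
  \sum_{f \text{ new}} \pm\, c(f;m) \equiv \sigma_1(m) \quad\text{for all $m$ prime to $N$},
\end{equation*}
where the signs are the eigenvalues of $W_N$. Distinct systems of Hecke eigenvalues modulo $p$ are linearly independent. The system of $E[p]$ occurs exactly once on the left and differs from $\sigma_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Assume that $E_2[p]^{\mathrm{ss}} \not\cong 1 \oplus \omega$. Let $\Sigma$ be the set of primes that divide $2pN_{E_1}N_{E_2}$, and fix a prime $q_0 \notin \Sigma$. By Lemma~\ref{la:ramified}, there is a field $K_0$ that is suitable for $\Sigma \cup \{q_0\}$ and has class number prime to $p$. Lemma~\ref{la:frey} gives $\Sel_p(E_1^{K_0}) = 0$, and hence $\Sel_p(E_2^{K_0}) = 0$.

Theorem~\ref{thm:C} with $n = p$ now yields $K \sim_\Sigma K_0$ with $p \mid h_K$ and $\Sel_p(E_2^K) = 0$. This field is suitable for $\Sigma$, so $\Sel_p(E_1^K) \ne 0$ by Lemma~\ref{la:frey}. Therefore $E_1$ and $E_2$ are not $p$-Selmer companions.
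\end{proof}

\end{document}
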